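\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\title[Natural deformation quantization]{Non-existence of natural deformation quantization: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\h}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
Katsylo and Timashev proved that Poisson manifolds, and even
symplectic ones, admit no deformation quantization given by the same
formula in all coordinate systems. We derive their theorem from one
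explicit change of coordinates and the associativity law for one
triple of functions. The argument covers all dimensions at once, over
$\RR$ and~$\CC$, and needs no representation theory and no
classification of invariant operators.
\end{abstract}

\maketitle

\section*{Introduction}

A deformation quantization turns the commutative product of functions
on a Poisson manifold into a non-commutative one~\cite{BFFLS}. It
always exists in the smooth setting, but the known constructions,
such as those of Fedosov~\cite{Fed} and Kontsevich~\cite{Kon}, depend
on auxiliary choices, for instance of a connection. P.~I.~Katsylo
conjectured that some choice is unavoidable~\cite{Kat}. The
non-existence of a \emph{natural} quantization, expressed through the
Poisson structure alone, was then established by Katsylo and
D.~A.~Timashev \cite[Theorem~6]{KT}.

Their proof goes through a classification. The formal Darboux theorem
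reduces the symplectic case to invariants of the group of jets of
symplectomorphisms. The representation theory of $\Sp_n$ and a
computation with the unipotent radical show that the product and the
Poisson bracket span all natural bilinear operations on functions.
No combination of these two gives an associative deformation. Odd
dimensions are treated afterwards by means of the symplectic
foliation.

Two earlier results are close to this theorem. X.~Tang~\cite{Tang}
showed that no $\star$-product on the real plane is invariant under
the Hamiltonian fields of $x,y,x^2,x^3$. He finds recurrence
relations for the coefficients of an arbitrary invariant
bidifferential operator and then examines the associativity equation
case by case. Also, by the work of Lichnerowicz~\cite{Lich} and
Gutt--Rawnsley \cite[\S3]{GR}, a $\star$-product on a symplectic
manifold whose $m$-th term has order $\le m$ in each argument
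determines a connection. Such a product therefore has few symmetries,
but this argument needs the bound on the orders.

In this note we prove the Katsylo--Timashev theorem without
determining any invariant operators. As in \cite{KT} and~\cite{Tang},
the contradiction occurs in the second order of the deformation. We
obtain it by computing a single number, the second-order term of
$P\star P$ at the origin, for $P=p\sqrt{1+2tq}$. Naturality says that
this number is independent of~$t$, because $P$ is a canonical
coordinate. Associativity says that it is a polynomial in $t$ with
leading term~$-t^2$.

The ingredients have a history. Obstructing quantization by
expressing one observable in two ways goes back to
Groenewold~\cite{Gro}. Second-order corrections produced by
non-linear point transformations are familiar in
physics~\cite{GJ}; see \cite{BD} for the Moyal product. What we add
is a choice of functions for which such a correction is forced on an
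\emph{arbitrary} $\star$-product.

The note is arranged as follows. The definitions are recalled
in~\S\ref{basic}. The theorem is proved in~\S\ref{def.quant}, with no
appeal to other results. In~\S\ref{compl} we explain the choice of
$P$ and extend the statement to every non-zero Poisson structure.

\subsubsection*{Convention}

The ground field $\KK$ is $\RR$ or~$\CC$. Manifolds and functions are
smooth in the first case and holomorphic in the second. Repeated
upper and lower indices are summed over.

\section{Preliminaries}
\label{basic}

Let $M$ be an $n$-dimensional manifold with a Poisson
bivector~$\beta$ and sheaf of functions~$\OO$. In local coordinates
$x=(x^1,\dots,x^n)$ the bracket is
$\{f,g\}=\beta^{ij}\,\partial_if\,\partial_jg$, so that
$\beta^{ij}=\{x^i,x^j\}$. The following definitions are those of
\cite[\S4.1, \S5]{KT}.

\begin{definition}
A \emph{deformation quantization} of $M$ is an associative
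$\KK[[\h]]$-bilinear product on $\OO[[\h]]$, compatible with infinite
formal sums, such that
\begin{equation}\label{star}
f\star g=fg+\h\{f,g\}+\h^2\beta_2(f,g)+\h^3\beta_3(f,g)+\cdots
\end{equation}
for $f,g\in\OO$, where the $\beta_m$ are bilinear differential
operators.
\end{definition}

\begin{definition}\label{natural}
A bilinear differential operation on functions, defined on all
Poisson (or on all symplectic) manifolds of dimension~$n$, is
\emph{natural} if its value at a point is a function of the jets of
the two arguments and of the $\beta^{ij}$ at that point, this
function being the same for all points and all coordinate systems. A
deformation quantization is \emph{natural} if every $\beta_m$ is.
\end{definition}

Suppose that $x$ and $X$ are two coordinate systems centred at a
point $o$, and that $\{X^i,X^j\}$ is the same function of $X$ as
$\{x^i,x^j\}$ is of~$x$. Then the jets of $X^1$ and $\beta$ in the
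system $X$ are those of $x^1$ and $\beta$ in the system~$x$. Hence a
natural $\beta_2$ satisfies
\begin{equation}\label{inv}
\beta_2(X^1,X^1)(o)=\beta_2(x^1,x^1)(o).
\end{equation}
This is the only consequence of naturality that we shall use.

\section{Deformation quantization}
\label{def.quant}

In dimension~$1$ the bracket vanishes and there is nothing to deform,
so we assume $n\ge2$.

\begin{theorem}\label{main}
Poisson manifolds of dimension $n\ge2$ have no natural deformation
quantization. For even~$n$, neither have symplectic manifolds of
dimension~$n$. More precisely, in either case a product~\eqref{star}
with natural $\beta_2$ cannot be associative modulo~$\h^3$.
\end{theorem}

\begin{proof}
Take $\KK^n$ with coordinates $p,q,z=(z^1,\dots,z^{n-2})$ and any
Poisson bracket such that
\begin{equation}\label{model}
\{p,q\}=1,\quad\{p,z^i\}=\{q,z^i\}=0,\quad
\{z^i,z^j\}\text{ depends only on }z.
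\end{equation}
Constant brackets of this form exist for every $n\ge2$, and for even
$n$ they include the standard symplectic one. Suppose that $\beta_2$
is natural and $\star$ is associative modulo~$\h^3$. Put
$b(f,g)=\beta_2(f,g)(0)$. For $t=\pm1$ define, near the origin,
\begin{equation*}
a=\sqrt{1+2tq},\qquad P=pa,\qquad Q=(a-1)/t,
\end{equation*}
where $a(0)=1$. Since $da/dq=t/a$, we have
\begin{equation}\label{brackets}
\{p,a\}=t/a,\qquad\{a,P\}=-t,\qquad\{t/a,P\}=t^2/a^2.
\end{equation}

First we use naturality. By~\eqref{brackets}, the Jacobian
$\partial(P,Q)/\partial(p,q)=\{P,Q\}$ equals~$1$. Thus $(P,Q,z)$ is a
coordinate system centred at~$0$ with the same
brackets~\eqref{model}, and \eqref{inv} gives
\begin{equation}\label{first}
b(P,P)=b(p,p).
\end{equation}

Next we use associativity. The coefficient of $\h^2$ in
$(p\star a)\star P=p\star(a\star P)$ reads
\begin{multline*}
\beta_2(pa,P)+\{\{p,a\},P\}+\beta_2(p,a)\,P\\
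=\beta_2(p,aP)+\{p,\{a,P\}\}+p\,\beta_2(a,P).
\end{multline*}
Evaluate this at the origin, where $p=P=0$. By~\eqref{brackets}, the
double brackets are $t^2$ on the left and $0$ on the right. As $pa=P$
and $aP=p+2t\,pq$, we get
\begin{equation}\label{second}
b(P,P)+t^2=b(p,p)+2t\,b(p,pq).
\end{equation}

By \eqref{first} and~\eqref{second}, $2b(p,pq)=t$ both for $t=1$ and
for $t=-1$, which is absurd.
\end{proof}

\section{Complements}
\label{compl}

\subsection{The choice of $P$}

For any function $a=a(q)$ with $a(0)\ne0$, the pair $P=pa$,
$Q=\int_0^q ds/a(s)$ is canonical: it is the cotangent lift of the
substitution $q\mapsto Q$. We have $\{\{p,a\},P\}=-aa''$ and
$\{p,\{a,P\}\}=-aa''-(a')^2$, so associativity yields
\begin{equation}\label{general}
b(pa,pa)=b(p,pa^2)-a'(0)^2.
\end{equation}
Naturality makes the left-hand side independent of~$a$. But the first
term on the right is linear in $u=a^2$, whereas
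$a'(0)^2=u'(0)^2/4u(0)$ is not affine in~$u$. The proof above tests
this on the line $u=1+2tq$.

\begin{example}
The Moyal product on $\KK^2$ has
\begin{equation*}
\beta_2(f,g)=\tfrac12\bigl(f_{pp}\,g_{qq}-2f_{pq}\,g_{pq}
+f_{qq}\,g_{pp}\bigr).
\end{equation*}
Here $b(p,pa^2)=0$ and $b(pa,pa)=-a'(0)^2$, in agreement
with~\eqref{general}. This product is invariant under all affine
canonical transformations, so a non-linear change of coordinates is
indispensable in the proof.
\end{example}

\subsection{Arbitrary Poisson structures}

Theorem~\ref{main} cannot be avoided by passing to a smaller class of
Poisson manifolds, unless all brackets in the class vanish.

\begin{corollary}
Let $M$ be a Poisson manifold with $\beta\not\equiv0$. Then $M$ has
no deformation quantization in which $\beta_2$ is invariant under all
Poisson diffeomorphisms between open subsets of~$M$.
\end{corollary}

\begin{proof}
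Choose a point $o$ where $\beta$ has rank $2r>0$. By the Weinstein
splitting theorem (\cite{Wei}; see \cite[Ch.\,1]{LPV} for both ground
fields), there are coordinates $p_1,\dots,p_r$, $q_1,\dots,q_r$,
$y_1,\dots,y_{n-2r}$ centred at $o$ in which
$\{p_i,q_j\}=\delta_{ij}$, the $\{y_k,y_l\}$ depend only on~$y$, and
all other brackets of coordinates vanish. Then \eqref{model} holds
with $p=p_1$, $q=q_1$ and $z$ the remaining coordinates. The map
$(p,q,z)\mapsto(P,Q,z)$ is a local Poisson diffeomorphism fixing~$o$,
so invariance of $\beta_2$ gives~\eqref{first}. The rest of the proof
of Theorem~\ref{main} applies unchanged.
\end{proof}

\begin{remark}
We never used that $\beta_2$ has finite order or is continuous, nor
that $1$ is a unit for~$\star$. Theorem~\ref{main} and its corollary
thus hold for any bilinear operation $\beta_2$ on the sheaf $\OO$
which is invariant under local Poisson diffeomorphisms. The exponent
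in ``modulo~$\h^3$'' is the best possible, since $fg+\h\{f,g\}$ is
natural and associative modulo~$\h^2$.
\end{remark}

\end{document}
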